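\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Notation and conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
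\newcommand{\ra}{\rangle}

\title[A short proof of the Kawatani--Okawa theorem]
{A short proof of the Kawatani--Okawa theorem on semiorthogonal decompositions and canonical sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawatani and Okawa proved that in any semiorthogonal decomposition of the derived category of a smooth proper variety, one of the two components is supported in the canonical base locus. We give a shorter proof, which also covers their version for Deligne--Mumford stacks. Its main step consists of two identities for a single endomorphism, and is valid in any triangulated category. For varieties, the same construction shows that the cohomology sheaves of the objects of the small component are annihilated by the canonical base ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bfD(X)$ be the bounded derived category of coherent sheaves on a smooth proper variety $X$. Blow-ups produce \emph{semiorthogonal decompositions} (SODs) of such categories \cite{Orl92}, and the other operations of the minimal model program are expected to do so too \cite{Kaw09}. In the opposite direction, $\bfD(X)$ has no non-trivial SOD when the canonical bundle $\omega_X$ is trivial (by Serre duality and \cite[Example 3.2]{Bri99}), or when $X$ is a curve of positive genus \cite{Oka11}. Both facts are explained by the main theorem of Kawatani and Okawa \cite[Theorems 1.2 and 3.1]{KO15}.

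\begin{theorem}[$=$ special case of Theorem \ref{th:main}]\label{th:intro}
For every SOD $\bfD(X)=\la\cA,\cB\ra$ of a smooth proper variety, either all objects of $\cA$ or all objects of $\cB$ are supported in the base locus $\Bs|\omega_X|$.
\end{theorem}

The aim of this note is to simplify its proof. The main point is to show that a skyscraper sheaf $\bfk(x)$ lies in $\cA$ or in $\cB$ whenever some $s\in H^0(X,\omega_X)$ does not vanish at $x$. Equivalently, one of the maps $i$ and $p$ in its decomposition triangle
\[
 b\xrightarrow{\ i\ }\bfk(x)\xrightarrow{\ p\ }a\longrightarrow b[1]
\]
must be zero. Kawatani and Okawa obtain this by localization. They show that the connecting morphism vanishes on $U=\{s\neq0\}$, split the triangle in $\bfD(U)$, deduce that $a|_U$ or $b|_U$ is zero, and return to $X$ by comparing supports. The later extensions to paracanonical systems and to singular schemes \cite{Lin21a,Spe21,LS23,JL26} keep to this plan, in which one first proves that $a$ or $b$ vanishes near $x$.

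We show that none of these steps is needed. By Serre duality, multiplication by $s$ on $a$ lifts to a morphism $g\colon a\to\bfk(x)\otimes\omega_X$. Then $g\circ p$ is a scalar multiple $e\cdot s$ of multiplication by $s$ on $\bfk(x)$, and the scalar satisfies
\[
 e\cdot i=0,\qquad (1-e)\cdot p=0.
\]
So $i=0$ or $p=0$. This argument involves no geometry, and we give it for an arbitrary triangulated category in Lemma \ref{lm:key}. The idea of decomposing $\bfk(x)$, the use of Serre duality, and the final appeal to the irreducibility of $X$ are taken from \cite{KO15}.

Running the proof once with $\omega_X$ and once with $\cO_X$ recovers the nonexistence criterion \cite[Theorems 1.4 and 3.3]{KO15}.

\begin{corollary}[$=$ special case of Corollary \ref{cr:nonexistence}]
If $\omega_X$ is trivial near each connected component of $\Bs|\omega_X|$, for instance if this locus is finite, then every SOD of $\bfD(X)$ is trivial.
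\end{corollary}

Theorem \ref{th:intro} says that each cohomology sheaf occurring in one of the components is killed by some power of the base ideal. Since we never discard the zero locus of $s$, we can show that the first power suffices. We know of no earlier reference for this refinement, which is not used in the proof of Theorem \ref{th:intro}.

\begin{theorem}[$=$ Theorem \ref{th:ideal}]
In the situation of Theorem \ref{th:intro}, the base ideal of $|\omega_X|$ annihilates all cohomology sheaves of all objects of one of the two components.
\end{theorem}

The lift $g$ has a precedent in Kuznetsov's additivity theorem for Hochschild homology \cite{Kuz09}, which is proved with Fourier--Mukai kernels and in particular splits $H^0(X,\omega_X)$ along an SOD. Pirozhkov \cite[Lemma 5.3]{Pir20} showed that a component receiving a non-zero part of this space contains the skyscraper sheaves off the base locus; see also \cite{Lin21b}. Our construction may be viewed as an elementary form of that splitting, carried out on one object at a time. The other constraint found in \cite{KO15}, the invariance of SODs under $\mathrm{Pic}^0$, is independent of Theorem \ref{th:intro} and is not treated here.

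\begin{conventions}
We work over an arbitrary field $\bfk$. From now on $X$ is a connected, smooth, proper and tame Deligne--Mumford stack of dimension $n$ over $\bfk$; in particular it is irreducible. Tameness means that the orders of the stabilizers are invertible in $\bfk$, so it is automatic for varieties and in characteristic zero. It is not repeated in the statement of \cite[Theorem 3.1]{KO15}, but it is the hypothesis of the Serre duality \cite[Fact 2.7]{KO15} on which the proof there rests. We use it only for that purpose.
\end{conventions}

\section{Preliminaries}

Everything in this section is standard.

\subsection{Deligne--Mumford stacks}

The \emph{stacky locus} $\cS\subset X$ is the closed set of points with non-trivial stabilizer. It is empty if $X$ is a variety. A closed point $x\notin\cS$ is the spectrum of a field, and we write $\bfk(x)$ for its structure sheaf, regarded as a sheaf on $X$. Thus $\End(\bfk(x))$ is a field. The \emph{support} $\Supp E$ of $E\in\bfD(X)$ is the union of the supports of the cohomology sheaves $\cH^j(E)$. It is closed, and so it is determined by its closed points.

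A section $s$ of a line bundle $L$ gives morphisms $s_E\colon E\to E\otimes L$, natural in $E\in\bfD(X)$. If $s(x)\neq0$, then $s_{\bfk(x)}$ is invertible. The \emph{base ideal} of $|L|$ is the image of the evaluation map $H^0(X,L)\otimes L^{-1}\to\cO_X$, and its zero locus is $\Bs|L|$.

\begin{fact}[Serre duality; see \cite{Har66} for varieties and \cite{Nir08,Lev22} for stacks]
For $E,F\in\bfD(X)$ one has $\Hom(E,F\otimes\omega_X)\simeq\Hom(F,E[n])^\vee$.
\end{fact}

\begin{lemma}[{cf.\ \cite[Proposition 1.5]{BO95}}]\label{lm:support}
For $E\in\bfD(X)$ and a closed point $x\notin\cS$, the following are equivalent.
\begin{enumerate}
\item $x\in\Supp E$.
\item $\Hom(E,\bfk(x)[j])\neq0$ for some $j$.
\item $\Hom(\bfk(x),E[j])\neq0$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of $x$. By adjunction, (2) says that $\mathbf{L}\iota^*E\neq0$, and this implies (1). Conversely, if $m$ is maximal with $x\in\Supp\cH^m(E)$, then $\cH^m(\mathbf{L}\iota^*E)=\iota^*\cH^m(E)$ is non-zero by Nakayama's lemma. Finally, (2) and (3) are equivalent by Serre duality, as $\bfk(x)\otimes\omega_X\simeq\bfk(x)$.
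\end{proof}

\subsection{Semiorthogonal decompositions}

\begin{definition}
An SOD $\cT=\la\cA,\cB\ra$ of a triangulated category consists of two strictly full triangulated subcategories such that $\Hom(\cB,\cA)=0$ and every $E\in\cT$ fits in a distinguished triangle
\begin{equation}\label{eq:triangle}
 b\xrightarrow{\ i\ }E\xrightarrow{\ p\ }a\longrightarrow b[1],
 \qquad a\in\cA,\quad b\in\cB.
\end{equation}
It is \emph{trivial} if $\cA=0$ or $\cB=0$.
\end{definition}

Semiorthogonality gives isomorphisms $\Hom(b,b)\simeq\Hom(b,E)$ and $\Hom(a,a)\simeq\Hom(E,a)$, which send the identities to $i$ and $p$. Hence
\begin{equation}\label{eq:membership}
 i=0\iff b=0\iff E\in\cA,
 \qquad
 p=0\iff a=0\iff E\in\cB.
\end{equation}

\section{Results and proofs}

\subsection{The constraint imposed by the canonical base locus}

\begin{theorem}[{\cite[Theorem 3.1]{KO15}}]\label{th:main}
Let $\bfD(X)=\la\cA,\cB\ra$ be an SOD, and put $Z=\Bs|\omega_X|\cup\cS$.
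\begin{enumerate}
\item One of the two components contains $\bfk(x)$ for all closed points $x\notin Z$.
\item If a component has this property, then every object of the other component is supported in $Z$.
\end{enumerate}
\end{theorem}

The main step is the following formal statement.

\begin{lemma}\label{lm:key}
Let $\cT=\la\cA,\cB\ra$ be an SOD of a triangulated category, $\Phi$ an exact autoequivalence with $\Hom(\cA,\Phi\cB)=0$, and $s\colon\id\to\Phi$ a natural transformation. Let $E$ be an object such that $s_E$ is invertible and $\End(E)$ is a field, or more generally a local ring. Then $E\in\cA$ or $E\in\cB$.
\end{lemma}

\begin{proof}
Take the triangle \eqref{eq:triangle}. Since $\Hom(a,\Phi b[1])=0$, there is $g\colon a\to\Phi E$ with $\Phi(p)\circ g=s_a$.
\[
\xymatrix@C=3.5em{
 b\ar[r]^{i} & E\ar[r]^{p}\ar[d]_{s_E} & a\ar[d]^{s_a}\ar@{-->}[dl]_{g} & \\
 & \Phi E\ar[r]_{\Phi(p)} & \Phi a\ar[r] & \Phi b[1]
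}
\]
The endomorphism $e=s_E^{-1}\circ g\circ p$ of $E$ satisfies
\[
 e\circ i=0,
 \qquad
 \Phi(p)\circ s_E\circ(1-e)=s_a\circ p-\Phi(p)\circ g\circ p=0.
\]
One of $e$ and $1-e$ is invertible, so $i=0$ or $p=0$. Now use \eqref{eq:membership}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Serre duality turns $\Hom(\cB,\cA)=0$ into
\begin{equation}\label{eq:vanishing}
 \Hom(\cA,\cB\otimes\omega_X)=0.
\end{equation}
For a closed point $x\notin Z$, apply Lemma \ref{lm:key} to $\Phi=-\otimes\omega_X$ and a section $s$ with $s(x)\neq0$. It shows that $\bfk(x)$ lies in $\cA$ or in $\cB$.

By Lemma \ref{lm:support} and semiorthogonality, if $\bfk(x)$ lies in one component, then $x$ is outside the support of every object of the other. This proves (2). It also proves (1), once we know that some component contains an object with support $X$: that component must then contain all the $\bfk(x)$ with $x\notin Z$. The triangle \eqref{eq:triangle} for $\cO_X$ gives $X=\Supp a\cup\Supp b$, so by irreducibility $a$ or $b$ is such an object.
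\end{proof}

\begin{remark}\label{rm:L}
The same proof works, with $Z=\Bs|L|\cup\cS$, for any line bundle $L$ such that $\Hom(\cA,\cB\otimes L)=0$.
\end{remark}

\subsection{Nonexistence of SODs}

\begin{corollary}[{\cite[Theorem 3.3]{KO15}}]\label{cr:nonexistence}
Suppose that each connected component of $Z=\Bs|\omega_X|\cup\cS$ has an open neighborhood on which $\omega_X$ is trivial. If $\cS\neq\emptyset$, suppose also that $\cS\neq X$ and that every coherent sheaf is a quotient of a vector bundle. Then every SOD $\bfD(X)=\la\cA,\cB\ra$ is trivial.
\end{corollary}

\begin{proof}
As in \cite{KO15}, we first show that the decomposition is orthogonal. An object $E$ supported in $Z$ is a direct sum of objects supported in the connected components of $Z$. Each summand is the derived direct image of its restriction to an open substack on which $\omega_X$ is trivial, so $E\otimes\omega_X\simeq E$. By Theorem \ref{th:main} this applies to all objects of $\cA$ or to all objects of $\cB$. In either case \eqref{eq:vanishing} gives $\Hom(\cA,\cB)=0$.

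Remark \ref{rm:L} with $L=\cO_X$ now shows that one component is supported in $\cS$. By symmetry we may assume that it is $\cB$. If $\cS=\emptyset$ we are done. Otherwise, the triangle \eqref{eq:triangle} for a vector bundle $F$ splits, and the summand $b$ of $F$ is zero because it is supported in $\cS\neq X$. So $\cA$ contains all vector bundles. Given a complex $b\in\cB$ and an integer $m$, choose a vector bundle $F$ surjecting onto the sheaf of $m$-cocycles of $b$. The resulting morphism $F[-m]\to b$ is surjective on $\cH^m$, and it is zero because $\Hom(\cA,\cB)=0$. Hence $\cB=0$.
\end{proof}

\subsection{Refinement to the base ideal}

The lift in Lemma \ref{lm:key} exists for every object, and it is unique. Letting the object vary gives a stronger form of Theorem \ref{th:intro}. At the level of cohomology sheaves, it provides the kind of control on the thickness of supports asked for in \cite[Remark 2.5]{KO15}.

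\begin{theorem}\label{th:ideal}
Let $X$ be a smooth proper variety and $\bfD(X)=\la\cA,\cB\ra$ an SOD. Then the base ideal of $|\omega_X|$ annihilates $\cH^j(E)$ for all $j$, either for all $E\in\cA$ or for all $E\in\cB$.
\end{theorem}

\begin{proof}
Put $\Phi=-\otimes\omega_X$ and fix $s\in H^0(X,\omega_X)$. Write $p_E\colon E\to a_E$ for the second map in \eqref{eq:triangle}. By \eqref{eq:vanishing}, composition with $\Phi(p_E)$ is a bijection
\begin{equation}\label{eq:bijection}
 \Hom(a',\Phi E)\xrightarrow{\ \sim\ }\Hom(a',\Phi a_E)
 \qquad\text{for all }a'\in\cA.
\end{equation}
Let $g_E\colon a_E\to\Phi E$ be the preimage of $s_{a_E}$, and set $\theta_E=g_E\circ p_E$. For $E\in\cB$ we have $p_E=0$, so $\theta_E=0$. For $E\in\cA$ the map $p_E$ is invertible, so $\theta_E=s_E$.

We check that $\theta$ is natural. Given $\varphi\colon E\to F$, semiorthogonality provides $\psi\colon a_E\to a_F$ with $\psi\circ p_E=p_F\circ\varphi$. Both $\Phi(\varphi)\circ g_E$ and $g_F\circ\psi$ become $s_{a_F}\circ\psi$ after composition with $\Phi(p_F)$, so they are equal by \eqref{eq:bijection}. Precomposing with $p_E$ gives $\Phi(\varphi)\circ\theta_E=\theta_F\circ\varphi$.

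Let $t=\theta_{\cO_X}\in H^0(X,\omega_X)$. The natural transformation $\eta_E=\theta_E-t_E$ vanishes on $\cO_X$. It therefore vanishes on all quotients of $\cO_X^{\oplus r}$, and in particular on sheaves of finite length. For a coherent sheaf $F$, the image of $\eta_F$ is then contained in $\mathfrak{m}_x^lF\otimes\omega_X$ for every closed point $x$ and every $l$, so $\eta_F=0$ by Krull's intersection theorem. For a complex $E$, naturality along $E\leftarrow\tau_{\le0}E\to\cH^0(E)$ now gives $\cH^0(\eta_E)=0$. In other words, $\theta_E$ acts on $\cH^0(E)$ as multiplication by $t$.

Since the components are closed under shifts, it follows that $t$ annihilates the cohomology sheaves of the objects of $\cB$, and $s-t$ those of the objects of $\cA$. As in the proof of Theorem \ref{th:main}, one component contains an object with support $X$, and only the zero section annihilates all cohomology sheaves of such an object. If this component is $\cA$, then $t=s$ for every $s$, and the assertion holds for $\cB$. If it is $\cB$, then $t=0$ for every $s$, and the assertion holds for $\cA$.
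\end{proof}

\begin{example}
The ideal in Theorem \ref{th:ideal} cannot be enlarged in general. Let $f\colon X\to Y$ be the blow-up of an abelian variety of dimension $n\ge2$ at the origin, with exceptional divisor $D$. Then $\omega_X\simeq\cO_X((n-1)D)$, and $\bfD(X)=\la\ker\mathbf{R}f_*,\mathbf{L}f^*\bfD(Y)\ra$ by \cite{Orl92}. The sheaf $\omega_X/\cO_X$ is an iterated extension of the sheaves $\cO_D(jD)\simeq\cO_{\mathbb{P}^{n-1}}(-j)$ for $1\le j\le n-1$, so it lies in $\ker\mathbf{R}f_*$. Its annihilator is exactly the base ideal $\cO_X(-(n-1)D)$.
\end{example}

\end{document}
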